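\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\bw}{\mathrm{bw}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cyl}{\mathcal S}
\newcommand{\inv}{\mathrm{inv}}

\title{Special factorizations of clustering words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{clustering word, factorization, Burrows-Wheeler transform, discrete interval exchange, Rauzy class, Clifford algebra}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Lapointe and Reutenauer characterized perfectly clustering Lyndon words by a factorization and a conjugacy equation, generalizing a theorem of Pirillo. We extend this characterization to clustering words with an arbitrary permutation. The distinguished letters of the factorization need no longer appear in increasing order, and we determine, for every permutation, exactly which orders occur. In particular, a single order occurs if and only if the permutation lies in the Rauzy class of the symmetric one.
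\end{abstract}

\section{Introduction}

A primitive word is clustering if equal letters are grouped together in its Burrows-Wheeler transform. The groups then appear in an order given by some permutation of the alphabet, and the word is perfectly clustering when this permutation reverses the alphabet. Binary clustering words are the conjugates of Christoffel words \cite{MRS}; on any alphabet, clustering words are the encodings of circular discrete interval exchanges \cite{FZ}.

Our starting point is the following two characterizations by a conjugacy equation.

- A word $amb$ on $\{a<b\}$ is a Christoffel word exactly when it is conjugate to $bma$ (Pirillo \cite{P}).

- A primitive word with letters $a_1<\cdots<a_k$ is a perfectly clustering Lyndon word exactly when it can be written $a_1p_1a_2\cdots p_{k-1}a_k$ in such a way that it is conjugate to $a_kp_{k-1}\cdots a_2p_1a_1$ (Lapointe and Reutenauer \cite[Theorem 3.1]{LR}).

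The second result concerns one permutation on each alphabet. Theorem \ref{char} below covers all of them, and does not assume primitivity. Each clustering Lyndon word has a canonical factorization $x_1p_1x_2\cdots p_{k-1}x_k$, in which $x_1\cdots x_k$ lists the alphabet in some order; we call this list its \emph{skeleton}. Each possible skeleton comes with its own conjugacy equation.

A difficulty appears which is absent from the two results above: many of these equations have no solution. Our main result (Theorem \ref{main}) says exactly which ones have a solution, for every permutation. The skeletons that occur are the first rows of the standard pairs in the labelled Rauzy class of the permutation. They are also described by an explicit criterion which, apart from a hyperelliptic exception, is a single identity in a Clifford algebra. The necessity of this identity is proved combinatorially. Its sufficiency relies on the classification theorems of Kontsevich and Zorich \cite{KZ} and Boissy \cite{Bo}. As a consequence, one equation is enough, as in \cite{P,LR}, for exactly $2^{k-1}-1$ permutations of $k$ letters.

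Section \ref{basic} collects the definitions and the results that we quote. The two theorems are stated in Section \ref{statements}. They are proved in Section \ref{proof}, from the lemmas of Section \ref{lemmas}. Section \ref{consequences} gives some consequences and an example.

\section{Clustering words}\label{basic}

\subsection{Words}

Throughout, $A$ is an alphabet with $k\geq2$ letters. An \emph{arrangement} of a finite set is a word containing each element of the set exactly once. For an arrangement $Z=z_1\cdots z_m$, we write $(Z)$ for the circular permutation $z_1\mapsto z_2\mapsto\cdots\mapsto z_m\mapsto z_1$, and we identify it with the cyclic word $Z$. If $f$ is a map on letters, then $fZ=f(z_1)\cdots f(z_m)$. Permutations are composed from right to left.

A \emph{pair} $(F,L)$ consists of two arrangements $F=a_1\cdots a_k$ and $L=b_1\cdots b_k$ of $A$. We always put $\alpha=(F)$ and $\beta=(L)$, and we order $A$ by $a_1<\cdots<a_k$. Words are ordered lexicographically. A \emph{Lyndon word} is a primitive word which is smaller than its other conjugates.

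The \emph{Burrows-Wheeler matrix} of a primitive word $w$ has as rows the conjugates of $w$, in increasing order. Its last column is denoted by $\bw(w)$. We say that $w$ is \emph{$(F,L)$-clustering} if it contains every letter of $A$ and
$$\bw(w)=b_1^{|w|_{b_1}}\cdots b_k^{|w|_{b_k}}.$$
This is the $\pi$-clustering property of \cite{FZ}, where $b_i=a_{\pi(i)}$. The pair is \emph{symmetric} if $L$ is the reversal of $F$; the word is then \emph{perfectly clustering}.

\subsection{Discrete interval exchanges}

Let $(c_a)_{a\in A}$ be positive integers with sum $n$. Cut $[n]=\{1,\ldots,n\}$ into consecutive intervals $I_{a_1},\ldots,I_{a_k}$, and also into consecutive intervals $J_{b_1},\ldots,J_{b_k}$, with $|I_a|=|J_a|=c_a$. The associated \emph{discrete interval exchange} is the permutation $\sigma$ of $[n]$ which translates each $I_a$ onto $J_a$. We put $m_a=\min I_a$ and $M_a=\max I_a$, and call these points the \emph{minima} and the \emph{maxima}. The \emph{encoding} of $i\in[n]$ is obtained from $i,\sigma(i),\ldots,\sigma^{n-1}(i)$ by replacing each point of $I_a$ by $a$.

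\begin{theorem}[{\cite[Theorem 4 and its proof]{FZ}}]\label{FZ}
A word $w$ with $|w|_a=c_a$ for all $a$ is an $(F,L)$-clustering Lyndon word if and only if $\sigma$ is circular and $w$ is the encoding of $1$. In this case the $i$-th row of its Burrows-Wheeler matrix is the encoding of $i$.
\end{theorem}

The pair $(F,L)$ is \emph{irreducible} if $\{a_1,\ldots,a_j\}\neq\{b_1,\ldots,b_j\}$ for $1\leq j<k$. For other pairs $\sigma$ is never circular, so there is no clustering word.

\subsection{Rauzy classes}

Two \emph{Rauzy moves} act on irreducible pairs. The \emph{top move} removes the last letter $b_k$ of $L$ and reinserts it in $L$ just after $a_k$. The \emph{bottom move} removes the last letter $a_k$ of $F$ and reinserts it in $F$ just after $b_k$; this may change the order of the alphabet. Both moves permute the finite set of irreducible pairs and preserve the first letters $a_1,b_1$. The orbits of the group they generate are the (labelled) \emph{Rauzy classes}.

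A pair is \emph{standard} if $a_k=b_1$ and $b_k=a_1$; such a pair is irreducible. Every Rauzy class contains a standard pair \cite{Ra}. We call $F$ the \emph{first row} of the pair $(F,L)$.

\subsection{Translation surfaces}\label{surfaces}

We refer to \cite{Ve,Yo,Bo} for this subsection. Let $(F,L)$ be irreducible. Put $B=A\setminus\{b_1\}$ and $b^*=\beta(a_k)\in B$, and define
\begin{equation}\label{rho}
\rho=(b_1\,b^*)\,\beta\alpha^{-1}\,(a_1\,b_1).
\end{equation}
This permutation fixes $b_1$, and we view it as a permutation of $B$.

The singularities of a translation surface are allowed to include regular marked points. An \emph{upward separatrix} is a vertical ray going up from a singularity. Let $\HH(\rho)$ be the moduli space of translation surfaces whose upward separatrices are labelled bijectively by $B$, in such a way that a full clockwise turn leads from $x$ to $\rho(x)$. A cycle of $\rho$ of length $m$ corresponds to a singularity of degree $m-1$. If $\rho$ has $s$ cycles, the genus $g$ is given by $k-1=2g-2+s$.

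Choose real numbers $c_a>0$ and $t_a$ such that
$$t_{a_1}+\cdots+t_{a_j}>0>t_{b_1}+\cdots+t_{b_j}\qquad(1\leq j<k).$$
Starting at the origin, draw the vectors $(c_a,t_a)$ in the order $F$ (upper line) and in the order $L$ (lower line), and glue the sides with the same name. If the lines cross, one uses Veech's zippered rectangles instead. The resulting surface is a \emph{suspension} of $(F,L)$. The first return map of its upward flow to the horizontal segment $(0,\sum c_a)$ is the interval exchange with pair $(F,L)$ and lengths $c_a$.

Label by $x\in B$ the upward separatrix at the left end of the lower side $x$. Turning around the vertices gives the permutation (\ref{rho}), the two transpositions coming from the leftmost and rightmost vertices. The parameters form a convex set, so all suspensions lie in one connected component $C(F,L)$ of $\HH(\rho)$.

Veech's construction can be reversed. Let $I$ be a horizontal segment going right from a singularity, whose interior meets every vertical leaf, separatrices included. Suppose that its right end is joined to a singularity by a vertical segment which does not meet $I$ again. Then the surface is a suspension over the first return map to $I$.

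Since regular marked points can be moved freely, forgetting them induces a bijection on connected components when $g\geq2$; for $g=1$, the space $\HH(\rho)$ is connected. We call a component \emph{hyperelliptic} if $g=1$, or if its surfaces, once these points are forgotten, lie in a hyperelliptic component in the sense of \cite{KZ}. The latter means that they have a hyperelliptic involution, and either one singularity, or two singularities exchanged by the involution.

\begin{theorem}\label{classification}
(a) Two irreducible pairs with the same first letters $a_1,b_1$ are in the same Rauzy class if and only if they have the same permutation $\rho$ and the same component in $\HH(\rho)$.

(b) If $\rho$ has a cycle of even length, then $\HH(\rho)$ has at most two non-hyperelliptic components.

(c) If all cycles of $\rho$ have odd length, then two non-hyperelliptic components of $\HH(\rho)$ with the same spin parity are equal.
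\end{theorem}

Part (a) is the correspondence established in \cite[Section 3]{Bo}. Rightward separatrices are labelled there; a quarter turn identifies the two conventions. Parts (b) and (c) combine two results. By \cite{KZ}, a stratum with a singularity of odd degree has at most one non-hyperelliptic component, and in the other strata these components are distinguished by the spin parity. By \cite[Theorem 1.3]{Bo}, labelling the separatrices splits a non-hyperelliptic component into two in the first case, and leaves it connected in the second.

\subsection{Brief history}

For arbitrary permutations, Ferenczi and Zamboni characterized clustering words by interval exchanges \cite{FZ} and by an order condition on bispecial factors \cite{FZ2}. Dugas and Lapointe \cite{DL} recently extended to them the standard factorization of Christoffel words, which is different from the factorization studied here. The argument of Lemma \ref{rows} is adapted from \cite{LR}. The piecewise translation which leads from a row of the Burrows-Wheeler matrix to the next is also familiar in text indexing \cite{GNP}.

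Surfaces made of one cylinder and their relation to standard pairs are used in \cite{KZ,Zo,De}, and the equidistribution of integer interval exchanges with a given unlabelled cylinder diagram is studied in \cite{DGZZ}. Our Clifford algebra identity plays the role of Boissy's extension of the spin parity to labelled surfaces \cite{Bo}. Lifting a relation between permutations in order to detect a spin parity is an idea of Serre \cite{Se}, and sums of signs like the one in Lemma \ref{spin} appear in \cite{DS}.

\section{A characterization of clustering words}\label{statements}

Extending the terminology of \cite{LR}, we call \emph{special factorization} of $w$ a factorization
\begin{equation}\label{special}
w=x_1p_1x_2\cdots p_{k-1}x_k,
\end{equation}
where $X=x_1\cdots x_k$ is any arrangement of $A$, called the \emph{skeleton}, and $p_i\in A^*$. A \emph{companion} of (\ref{special}) is a word
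\begin{equation}\label{companion}
W=y_1p_{\tau(1)}y_2\cdots p_{\tau(k-1)}y_k,
\end{equation}
where $Y=y_1\cdots y_k$ is an arrangement of $A$, $\tau\in S_{k-1}$, and $y_{j+1}<x_{\tau(j)+1}$ for all $j<k$. Thus each $p_i$ is followed by a smaller letter in $W$ than in $w$.

Write $\xi=(X)$. We say that $X$ is \emph{admissible} for $(F,L)$ if
$$x_1=a_1,\qquad x_k=b_1,\qquad\text{and }\ \eta=\alpha^{-1}\xi\beta\ \text{ is circular}.$$
In this case $\eta(b_k)=a_k$. Let $Y$ be the arrangement with $(Y)=\eta$, $y_1=a_k$ and $y_k=b_k$, and define $\tau$ by $x_{\tau(j)}=\beta(y_j)$. Then $y_{j+1}=\alpha^{-1}(x_{\tau(j)+1})$, so that (\ref{companion}) is a companion. We call it the \emph{$L$-companion}. It is obtained by placing each $p_i$ between the letter preceding $x_i$ in $L$ and the letter preceding $x_{i+1}$ in $F$.

\begin{theorem}\label{char}
For any pair $(F,L)$ and any word $w$ on $A$, the following conditions are equivalent:

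(i) $w$ is an $(F,L)$-clustering Lyndon word;

(ii) $w$ has a special factorization with admissible skeleton, whose $L$-companion is conjugate to $w$.

Moreover, $w$ satisfies (i) for some $L$ if and only if it has a special factorization with a companion conjugate to $w$. Such a factorization is unique.
\end{theorem}

We may therefore speak of \emph{the skeleton} of a clustering Lyndon word. For a symmetric pair and $X=F$, the $L$-companion is $a_kp_{k-1}\cdots a_2p_1a_1$, which is the word considered in \cite{LR}. For $F=abcd$ and $L=dbca$, two different skeletons occur, shown in bold:
$$w={\bf a}d{\bf bcd},\quad W={\bf dbc}d{\bf a};\qquad\qquad w={\bf acb}a{\bf d},\quad W={\bf d}a{\bf cba}.$$

Two more definitions are needed in order to say which skeletons occur. For an admissible $X$, the cyclic orders of the factors $p_i$ in $w$ and in $W$ are recorded by the circular permutations of $B$
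\begin{equation}\label{uv}
u=(x_1\cdots x_{k-1}),\qquad v=(x_{\tau(1)}\cdots x_{\tau(k-1)}).
\end{equation}
A letter is \emph{redundant} if it has the same predecessor in $u$ and in $v$. Erasing the redundant letters gives two cyclic words $u^\circ,v^\circ$, possibly empty. We call $u^\circ$ the \emph{core} of $X$, and we say that $X$, or $u$, is \emph{hyperelliptic} if $v^\circ$ is the reversal of $u^\circ$.

The \emph{Clifford algebra} of a finite set is the real algebra generated by its elements, with the relations $e^2=-1$ and $ee'=-e'e$ for $e\neq e'$. For a word $Z$ without repeated letter, let $\br Z$ be the sum, in this algebra, of the subwords (that is, subsequences) of $Z$ of odd length. For instance $\br{abc}=a+b+c+abc$.

\begin{theorem}\label{main}
Let $(F,L)$ be an irreducible pair and let $X_0$ be the first row of some standard pair in its Rauzy class. Then $X_0$ is admissible for $(F,L)$, and the following conditions are equivalent for an arrangement $X$ of $A$:

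(i) $X$ is the skeleton of some $(F,L)$-clustering Lyndon word;

(ii) $X$ is the first row of a standard pair in the Rauzy class of $(F,L)$;

(iii) $X$ is admissible, and either $X$ and $X_0$ are both hyperelliptic and have the same core, or neither is hyperelliptic and
\begin{equation}\label{sign}
\br L\br X=\br Y\br F.
\end{equation}

When these conditions hold, there are infinitely many words as in (i).
\end{theorem}

The theorem of \cite{LR} also has a palindromic form, generalizing a result of de Luca and Mignosi \cite{dLM}. That form has no direct counterpart for other permutations, since a clustering word which is conjugate to its reversal is perfectly clustering \cite{FZ2}.

\section{Several lemmas}\label{lemmas}

We begin with the lemmas on words.

\begin{lemma}\label{rows}
Suppose that $w$ has a special factorization (\ref{special}) with a companion (\ref{companion}) conjugate to $w$. Then $w$ is an $(F,L)$-clustering Lyndon word, where $L$ is the arrangement in which each $y_j$, $j<k$, is immediately followed by $x_{\tau(j)}$. For each $i$, the conjugate of $w$ starting at the distinguished letter $x_i$ is the smallest conjugate beginning with this letter.
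\end{lemma}

\begin{proof}
Let $n=|w|$ and let $w_1\leq\cdots\leq w_n$ be the rotations of $w$, with multiplicities. They are also the rotations of $W$. Number the $n$ cyclic cuts of $w$, and those of $W$, so that cut number $r$ gives the rotation $w_r$.

The $n-1$ cuts inside $w$ correspond to the choices of an index $i$ and of a factorization $p_i=st$. The same is true for $W$. If $i=\tau(j)$, the two rotations obtained, of $W$ and of $w$ respectively, are
\begin{equation}\label{next}
w'=t\,y_{j+1}\cdots y_k\,y_1\cdots y_j\,s,\qquad w''=t\,x_{i+1}\cdots x_k\,x_1\cdots x_i\,s,
\end{equation}
and $w'<w''$. This gives an injection $\nu$ from $[n]$ minus one point into $[n]$, such that $w_r<w_{\nu(r)}$, and hence $\nu(r)>r$. The missing point must be $n$, and descending induction gives $\nu(r)=r+1$. Therefore the rotations are distinct, $w=w_1$ is a Lyndon word, and the pairs (\ref{next}) are exactly the pairs of consecutive rows of its matrix.

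The last letters of $w'$ and $w''$ agree unless $s$ is empty, in which case they are $y_j$ and $x_{\tau(j)}$. So the last column changes at most $k-1$ times. As it contains $k$ letters, it has exactly $k$ runs, in the order stated. Finally, if $t$ is empty, then $w'$ begins with a letter smaller than $x_{i+1}$, so $w''$ is the first row beginning with $x_{i+1}$. The case of $x_1$ follows from $w=w_1$.
\end{proof}

\begin{lemma}\label{existence}
Let $w$ be an $(F,L)$-clustering Lyndon word, with exchange $\sigma$. Suppose that the sequence $1,\sigma(1),\ldots,\sigma^{n-1}(1)$ meets the minima in the order $m_{x_1},\ldots,m_{x_k}$. Then these points define a special factorization of $w$. Its skeleton $X$ is admissible, and its $L$-companion is conjugate to $w$.
\end{lemma}

\begin{proof}
The sequence starts at $1=m_{a_1}$ and ends at $\sigma^{-1}(1)=m_{b_1}$. So we obtain a factorization (\ref{special}) with $x_1=a_1$ and $x_k=b_1$.

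Fix $i<k$, and let $r_1=\sigma(m_{x_i}),r_2,\ldots,r_{\ell+1}=m_{x_{i+1}}$ be successive terms of the sequence. The points $r_1,\ldots,r_\ell$ are not minima, and they spell $p_i$. Since $r_1=\min J_{x_i}$, we have $r_1-1=\sigma(M_{\beta^{-1}(x_i)})$. For $j\leq\ell$, the point $r_j-1$ lies in the same interval $I_a$ as $r_j$, is not a maximum, and is sent to $r_{j+1}-1$. Lastly, $r_{\ell+1}-1=M_{\alpha^{-1}(x_{i+1})}$.

Thus the orbit goes from $M_{\beta^{-1}(x_i)}$ to the next maximum $M_{\alpha^{-1}(x_{i+1})}$, and spells $p_i$ in between. Moreover $\sigma(M_{b_k})=n=M_{a_k}$. The first return map of $\sigma$ to the maxima is therefore $M_y\mapsto M_{\eta(y)}$. Hence $\eta$ is circular, and the $L$-companion is the encoding of $n$.
\end{proof}

By these two lemmas, the skeleton of a clustering Lyndon word is the order in which the orbit of $1$ meets the minima. We say that $X$ \emph{occurs} for $(F,L)$ if it is the skeleton of an $(F,L)$-clustering Lyndon word.

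\begin{lemma}\label{rauzy}
If $X$ occurs for some pair, then it is the skeleton of infinitely many words for each pair in the same Rauzy class.
\end{lemma}

\begin{proof}
Let $(F',L')$ be obtained from $(F,L)$ by one move, and let $\sigma'$ be a circular exchange for $(F',L')$, with lengths $c'_a$ of sum $n'$. Put $z=a_k$ and $y=b_k$. For a top move, let $c_z=c'_z+c'_y$; for a bottom move, let $c_y=c'_y+c'_z$. Keep the other lengths, and let $\sigma$ be the exchange for $(F,L)$ with these lengths, whose sum is $n>n'$.

By the definition of Rauzy induction, $\sigma'$ is the first return map of $\sigma$ to $[n']$. The points outside $[n']$ lie in $J_y=\sigma(I_y)$, and $I_y\subseteq[n']$. Hence $\sigma$ is circular. For a top move, $\sigma$ and $\sigma'$ have the same minima. For a bottom move, the only change is that $m_z=\sigma(m'_z)$. In both cases the minima are met in the same order, so we obtain a longer word with the same skeleton.

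Since the moves are permutations of a finite set, any pair of the class can be reached from any other by arbitrarily long sequences of moves. The lemma follows.
\end{proof}

In the rest of this section, $(F,L)$ is irreducible. We call a circular permutation $u$ of $B$ \emph{admissible} if $\rho u$ is circular too.

\begin{lemma}\label{cycles}
The map $X\mapsto u$ of (\ref{uv}) is a bijection from admissible arrangements onto admissible circular permutations, and $v=\rho u$. The cyclic word $X$ is obtained by inserting $b_1$ in $u$ just before $a_1$, and $\beta Y$ by inserting $b_1$ in $v$ just before $b^*$.
\end{lemma}

\begin{proof}
The arrangements with $x_1=a_1$ and $x_k=b_1$ correspond bijectively to the circular permutations $u$ of $B$, and $\xi=(a_1\,b_1)u$. By (\ref{rho}),
$$\beta\eta\beta^{-1}=\beta\alpha^{-1}\xi=(b_1\,b^*)\rho u.$$
The right-hand side is obtained by inserting $b_1$ before $b^*$ in the cycle decomposition of $\rho u$. So $\eta$ is circular if and only if $\rho u$ is. In that case, erasing $b_1$ from $\beta Y=x_{\tau(1)}\cdots x_{\tau(k-1)}b_1$ gives $v=\rho u$.
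\end{proof}

In particular, the redundant letters are the fixed points of $\rho$. Admissibility, the core and hyperellipticity depend on the pair only through $a_1$, $b_1$ and $\rho$.

We turn to the Clifford algebra. Let $g\mapsto\bar g$ be its anti-automorphism which sends each letter to its negative.

\begin{lemma}\label{bracket}
Let $Z=z_1\cdots z_m$ be a nonempty word without repeated letter.

(a) $\br Z$ depends only on the cyclic word $Z$.

(b) Let $m\geq2$, let $e$ have predecessor $p$ and successor $s$ in the cyclic word $Z$, and let $Z'$ be obtained by erasing $e$. Then
$$\br Z=(1+pe)\br{Z'}=\br{Z'}(1+es).$$

(c) $\br Z$ is invertible, with inverse $2^{1-m}\overline{\br Z}$. The automorphism $g\mapsto\br Z^{-1}g\br Z$ sends each letter of $Z$ to its cyclic successor, and every other letter to its negative.

(d) Let $Z_1,Z_2$ be cyclic arrangements of the same set, with at least two elements. Erasing a letter which has the same predecessor in both does not change $\br{Z_1}^{-1}\br{Z_2}$. Erasing a letter which has the same successor in both does not change $\br{Z_1}\br{Z_2}^{-1}$.
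\end{lemma}

\begin{proof}
(a) Moving the first letter of a subword of odd length to its end involves an even number of sign changes.

(b) Let $E(Z)$ be the sum of the subwords of even length, including the empty one. Writing $Z=z_1Z''$, we have $\br Z=\br{Z''}+z_1E(Z'')$ and $E(Z)=E(Z'')+z_1\br{Z''}$. The letter $z_1$ commutes with $E(Z'')$ and anticommutes with $\br{Z''}$. This gives the first equality below, and the second is symmetric:
\begin{equation}\label{even}
\br Zz_1=-E(Z)=z_m\br Z.
\end{equation}
By (a), we may suppose that $Z=Z'e$, where $Z'$ begins with $s$ and ends with $p$. Then $\br Z=\br{Z'}+E(Z')e=\br{Z'}+eE(Z')$, and we apply (\ref{even}) to $Z'$.

(c) We have $\bar zz=1$ for a letter $z$, and $\overline{(1+pe)}(1+pe)=2$. So (b) gives $\overline{\br Z}\br Z=2^{m-1}$ by induction. By (a) and (\ref{even}), $z_i\br Z=\br Zz_{i+1}$, with indices modulo $m$. A letter which is not in $Z$ anticommutes with each term of $\br Z$.

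(d) This follows from (b).
\end{proof}

For an admissible $u$, we put
$$\kappa(u)=\br u^{-1}\br{\rho u}.$$

\begin{lemma}\label{necessary}
(a) Identity (\ref{sign}) holds for every $X$ which occurs for $(F,L)$.

(b) There is an element $\kappa_0$, depending only on $(F,L)$, such that an admissible $X$ satisfies (\ref{sign}) if and only if $\kappa(u)=\kappa_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{bracket}(c), $\br{\beta Y}=\br L^{-1}\br Y\br L$. Hence (\ref{sign}) is equivalent to
\begin{equation}\label{sign2}
\br X^{-1}\br{\beta Y}=\br F^{-1}\br L.
\end{equation}
By Lemmas \ref{cycles} and \ref{bracket}(b), the left-hand side is $(1+b_1a_1)^{-1}\kappa(u)(1+b_1b^*)$. This proves (b).

For (a), let $\sigma$ be the exchange of a word with skeleton $X$. We work in the Clifford algebra of $[n]$. Let $H$ be the arrangement $1\,2\cdots n$, let $h=(H)$, and let $\Sigma$ be an arrangement with $(\Sigma)=\sigma$. By Lemma \ref{bracket}(c),
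\begin{equation}\label{commutator}
\br\Sigma^{-1}\br{h\Sigma}=\br\Sigma^{-1}\br H^{-1}\br\Sigma\br H=\br{\sigma H}^{-1}\br H.
\end{equation}
Identify each letter $a$ with the point $\min J_a=\sigma(m_a)$. We erase all the other points on both sides of (\ref{commutator}), using Lemma \ref{bracket}(d).

We have $\sigma H=J_{a_1}\cdots J_{a_k}$ and $H=J_{b_1}\cdots J_{b_k}$, each interval being listed increasingly. The points to be erased have the same predecessor in both words, so the right-hand side equals $\br F^{-1}\br L$.

The cyclic word $h\Sigma$ is the permutation $h\sigma h^{-1}$. It agrees with $\sigma$ at each point which is not a minimum, and it sends $m_a$ to $\min J_{\beta\alpha^{-1}(a)}$. So the points to be erased again have the same predecessor in $\Sigma$ and in $h\Sigma$. Starting from the point $x=\sigma(m_x)$, both permutations follow the same path up to $m_{\xi(x)}$. After erasing, the successor of $x$ is therefore $\xi(x)$ in $\Sigma$, and $\beta\alpha^{-1}\xi(x)=\beta\eta\beta^{-1}(x)$ in $h\Sigma$. The left-hand side equals $\br X^{-1}\br{\beta Y}$, which proves (\ref{sign2}).
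\end{proof}

\begin{lemma}\label{flip}
Let $\gamma$ be a cycle of $\rho$ of even length. If $u$ is admissible, then so is $u'=\gamma u\gamma^{-1}$, and $\kappa(u')=-\kappa(u)$. Moreover, $u'$ is hyperelliptic if and only if $u$ is.
\end{lemma}

\begin{proof}
Since $\gamma$ commutes with $\rho$, the cyclic words $u',\rho u'$ are obtained from $u,\rho u$ by renaming the letters according to $\gamma$. It remains to see that this renaming changes the sign of $\kappa=\kappa(u)$.

Let $\omega$ be the product of the letters of $\gamma$, in their cyclic order. It anticommutes with these letters and commutes with the others. Put $g=\br\gamma\omega$. By Lemma \ref{bracket}(c), $g^{-1}zg=-\gamma(z)$ for every $z\in B$. As $\kappa$ is a combination of words of even length, $\kappa(u')=g^{-1}\kappa g$.

By the same lemma, $\kappa^{-1}z\kappa=\rho(z)$ for every $z\in B$. So conjugation by $\kappa$ shifts the letters of $\gamma$ cyclically. This fixes $\br\gamma$, and changes the sign of $\omega$. Hence $\kappa$ anticommutes with $g$.
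\end{proof}

The remaining lemmas are geometric. Let $u$ be admissible and $v=\rho u$. Take a vertical flat cylinder. Cut its left boundary into segments named by $B$, in the cyclic order $u$ from bottom to top, and cut its right boundary into segments of the same lengths, in the cyclic order $v$. Glue the segments with the same name.

The segments become the vertical saddle connections of a translation surface, and their names label the upward separatrices. A clockwise half-turn leads from the beginning of $x$ to the end of $u^{-1}(x)$, and a second one leads to the beginning of $vu^{-1}(x)=\rho(x)$. So the surface belongs to $\HH(\rho)$. Let $\Cyl(u)$ be the set of these surfaces. It is parametrized by the lengths, the width and the twist, so it lies in a single component $C(u)$ of $\HH(\rho)$.

\begin{lemma}\label{component}
An admissible $X$ occurs for $(F,L)$ if and only if $C(u)=C(F,L)$.
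\end{lemma}

\begin{proof}
Suppose that $X$ is the skeleton of a word with exchange $\sigma$, and take a suspension with the same integer lengths. Identify $r\in[n]$ with the interval $(r-1,r)$. Since $\sigma$ is circular, the vertical leaves through these intervals form a single cylinder of width $1$.

For $i<k$, the upward separatrix $x_i$ passes through the left ends of the intervals $\sigma(m_{x_i}),\sigma^2(m_{x_i}),\ldots,m_{x_{i+1}}$, and then reaches a singularity. On the left boundary of the cylinder, it is followed by the separatrix $x_{i+1}$ if $i<k-1$. If $i=k-1$, then $x_{i+1}=b_1$, and it is followed by $a_1=x_1$. So the left boundary has the cyclic order $u$, and consequently the right boundary has the order $\rho u$. The suspension thus lies in $\Cyl(u)$.

Conversely, suppose that $C(u)=C(F,L)$. Choose $S\in\Cyl(u)$ of width $1$, whose lengths and twist are linearly independent over $\mathbb Q$. A horizontal saddle connection would express a positive multiple of the twist as an integer combination of the lengths. So there is none, and by Keane's theorem \cite{Ke} every horizontal separatrix is dense.

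Consider the rightward separatrix lying a quarter turn clockwise from the upward separatrix $a_1$. By density, it has an initial segment $I$ whose interior crosses all vertical saddle connections, and whose right end lies on one of them, above all the earlier crossing points on that connection. By Section \ref{surfaces}, $S$ is a suspension over the first return map to $I$. This map exchanges $k$ intervals, since there are $k-1$ downward separatrices.

Give the name $b_1$ to the leftmost image interval. For $x\in B$, give the name $x$ to the image interval whose left end is the first point where the upward separatrix $x$ meets the interior of $I$. We obtain a pair $(F',L')$ with first letters $a_1,b_1$, of which the labelled surface $S$ is a suspension. Since $S$ is a single cylinder of width $1$, the lengths of the intervals are integers and the discrete exchange is circular.

By the first part of the proof, the skeleton of its Lyndon word is read on the left boundary of the cylinder, so it is $X$. Now $C(F',L')=C(u)=C(F,L)$. By Theorem \ref{classification}(a) and Lemma \ref{rauzy}, $X$ occurs for $(F,L)$.
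\end{proof}

\begin{lemma}\label{standard}
(a) If $(F,L)$ is standard, then $F$ occurs for $(F,L)$.

(b) Let $X$ be admissible. Let $L_X$ consist of $b_1$ followed by the cyclic word $v$, written so as to end with $a_1$. Then $(X,L_X)$ is a standard pair with permutation $\rho$, and $C(X,L_X)=C(u)$.

(c) If $u,u'$ are admissible and $C(u)=C(u')$, then $\kappa(u)=\kappa(u')$.
\end{lemma}

\begin{proof}
(a) For $X=F$ we have $\eta=\beta$. So $F$ is admissible, with $Y=L$, $u=(a_1\cdots a_{k-1})$ and $v=(b_2\cdots b_k)$.

Take a suspension with $t_{a_1}=1$, $t_{b_1}=-1$, and all other $t_a$ equal to $0$. The horizontal diagonal cuts the polygon into two trapezoids. Glued along their sides $a_1$ and $b_1$, they form one horizontal cylinder. If we give the name $a_1$ to the diagonal, the upper and lower boundaries of this cylinder, read from left to right, are $u$ and $v$. Each horizontal saddle connection $x$ starts a quarter turn clockwise from the upward separatrix $x$. Rotating the surface continuously by a counterclockwise quarter turn therefore gives a path in $\HH(\rho)$ which ends in $\Cyl(u)$. Hence $C(F,L)=C(u)$, and Lemma \ref{component} applies.

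(b) The pair $(X,L_X)$ is standard. By the proof of (a), the cycles attached to its first row are $u$ and $v$. So its permutation is $vu^{-1}=\rho$, and its component is $C(u)$.

(c) By (b) and Lemma \ref{component}, the arrangements corresponding to $u$ and $u'$ both occur for $(X,L_X)$. Apply Lemma \ref{necessary} to this pair.
\end{proof}

\begin{lemma}\label{hyperelliptic}
An admissible $u$ is hyperelliptic if and only if $C(u)$ is. If $u$ and $u'$ are hyperelliptic, then $C(u)=C(u')$ if and only if they have the same core.
\end{lemma}

\begin{proof}
The redundant letters label the separatrices issued from regular marked points. If all letters are redundant, then $g=1$, the cores are empty, and the statement is clear. Otherwise, forgetting the regular marked points maps $\Cyl(u)$ into $\Cyl(u^\circ)$ and induces a bijection on components. We may thus assume that no letter is redundant. There are $N=2g-2+s$ vertical saddle connections, where $s$ is the number of singularities.

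Suppose that $v=u^{-1}$. Then $\rho=u^{-2}$, so $s\leq2$. A suitable half-turn of the cylinder sends each boundary segment onto the segment with the same name. It induces an involution of the surface with $N+2=2g+s$ regular fixed points: the $N$ midpoints, and two points inside the cylinder. By the Riemann-Hurwitz formula, the number of fixed points is $2g+2-4g'$, where $g'$ is the genus of the quotient. Hence $g'=0$, and if $s=2$ the singularities are exchanged. So $C(u)$ is hyperelliptic.

Conversely, suppose that $C(u)$ is hyperelliptic, and let $\iota$ be the involution of a surface in $\Cyl(u)$. It has derivative $-1$ and $2g+2$ fixed points. Among them, $2-s$ are singularities and two are inside the cylinder. The other $N$ lie on the vertical saddle connections, with at most one on each. So $\iota$ reverses each of these connections, and $v=u^{-1}$.

In this situation, $u(x)$ is the separatrix obtained from $x$ by applying $\iota$ and then making a counterclockwise half-turn. This rule defines a locally constant permutation of $B$ on a hyperelliptic component. Hence $C(u)$ determines $u$.
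\end{proof}

\begin{lemma}\label{spin}
Suppose that all cycles of $\rho$ have odd length. Then $\kappa(u)$ determines the spin parity of $C(u)$.
\end{lemma}

\begin{proof}
Write $u=(U)$ and $v=(V)$. For $T\subseteq B$, let $\inv(T)$ be the number of pairs of letters of $T$ which are ordered differently in $U$ and $V$. By Lemma \ref{bracket}(c), the constant term of $\kappa(u)$ is $2^{2-k}G$, where
$$G=\sum_{T\subseteq B,\ |T|\text{ odd}}(-1)^{\inv(T)}.$$

The spin parity $\varphi$ is the Arf invariant of a quadratic form $q$ on the homology modulo $2$ of the surface. The bilinear form of $q$ is the intersection form, and $q$ takes the value $1$ on each regular closed geodesic \cite{Jo,KZ}. The sum of $(-1)^q$ over all classes is $(-1)^\varphi2^g$.

Choose in $\Cyl(u)$ a rectangle with left side $U$ and right side $V$, whose top and bottom are glued. Let $\delta_0$ be a vertical closed geodesic, and for $x\in B$ let $\delta_x$ be the segment joining the midpoints of the two sides named $x$. These closed geodesics generate the homology. The curve $\delta_0$ meets each $\delta_x$ once, and $\delta_x$ meets $\delta_y$ once or not at all, according as $x,y$ are ordered differently in $U$ and $V$ or not. So, for $\varepsilon\in\{0,1\}$,
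$$q\Big(\varepsilon\delta_0+\sum_{x\in T}\delta_x\Big)\equiv\varepsilon+|T|+\varepsilon|T|+\inv(T)\pmod 2.$$
Summing $(-1)^q$ over all $(\varepsilon,T)$ gives $-2G$. Each class is counted the same number of times, so $-2G$ is a positive multiple of $(-1)^\varphi$.
\end{proof}

\section{Proof of Theorems \ref{char} and \ref{main}}\label{proof}

\subsection{Proof of Theorem \ref{char}}

(i) $\Rightarrow$ (ii). This is Lemma \ref{existence}.

(ii) $\Rightarrow$ (i). By Lemma \ref{rows}, $w$ is a clustering Lyndon word for an arrangement in which each $y_j$, $j<k$, is immediately followed by $x_{\tau(j)}=\beta(y_j)$. Since these $y_j$ are all the letters other than $b_k$, this arrangement is $L$.

The assertion on arbitrary companions follows from the same two lemmas. The last sentence of Lemma \ref{rows} determines the positions of the distinguished letters from $w$, which gives uniqueness. \qed

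\subsection{Proof of Theorem \ref{main}}

(ii) $\Rightarrow$ (i). By Lemma \ref{standard}(a), $X$ occurs for a pair of the class. By Lemma \ref{rauzy}, it is the skeleton of infinitely many $(F,L)$-clustering Lyndon words.

In particular $X_0$ occurs, so it is admissible. Let $u_0$ be its circular permutation. By Lemmas \ref{component} and \ref{necessary}, we have $C(u_0)=C(F,L)$ and $\kappa(u_0)=\kappa_0$.

(i) $\Rightarrow$ (ii). By Lemmas \ref{standard}(b) and \ref{component}, $C(X,L_X)=C(u)=C(F,L)$. By Theorem \ref{classification}(a), the standard pair $(X,L_X)$ lies in the Rauzy class of $(F,L)$.

(i) $\Rightarrow$ (iii). The arrangement $X$ is admissible, and $C(u)=C(u_0)$. By Lemma \ref{hyperelliptic}, either $X$ and $X_0$ are both hyperelliptic, with the same core, or neither is. Identity (\ref{sign}) holds by Lemma \ref{necessary}(a).

(iii) $\Rightarrow$ (i). By Lemma \ref{component}, it suffices to show that $C(u)=C(u_0)$. In the hyperelliptic case, this is Lemma \ref{hyperelliptic}. In the other case, both components are non-hyperelliptic by the same lemma, and $\kappa(u)=\kappa(u_0)$ by Lemma \ref{necessary}(b).

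Suppose first that all cycles of $\rho$ have odd length. Then the two components have the same spin parity by Lemma \ref{spin}, so they coincide by Theorem \ref{classification}(c).

Suppose now that $\rho$ has a cycle $\gamma$ of even length, and put $u_1=\gamma u_0\gamma^{-1}$. By Lemmas \ref{flip} and \ref{hyperelliptic}, $C(u_1)$ is non-hyperelliptic and $\kappa(u_1)=-\kappa(u_0)\neq\kappa(u_0)$. By Lemma \ref{standard}(c), $C(u_1)$ differs from both $C(u_0)$ and $C(u)$. As there are at most two non-hyperelliptic components, by Theorem \ref{classification}(b), we conclude that $C(u)=C(u_0)$. \qed

\section{Consequences}\label{consequences}

The first corollary determines when a single equation characterizes the clustering words of a given permutation.

\begin{corollary}\label{unique}
Let $(F,L)$ be irreducible. All $(F,L)$-clustering Lyndon words have the same skeleton if and only if the Rauzy class of $(F,L)$ contains a symmetric pair.
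\end{corollary}

\begin{proof}
For a symmetric pair, the theorem of \cite{LR} quoted in the introduction and the uniqueness in Theorem \ref{char} show that only the first row occurs. By Lemma \ref{rauzy}, this is then the only skeleton for each pair in its class.

Conversely, let $X$ occur for $(F,L)$. If $v=u^{-1}$, then the pair $(X,L_X)$ is symmetric, and we have seen that it lies in the class of $(F,L)$. Suppose that $v\neq u^{-1}$, so that $|B|\geq3$. We construct a second skeleton.

If $X$ is hyperelliptic, then some letter is redundant. Move it, in both $u$ and $v$, to just after one and the same letter, different from its present predecessor. This does not change $vu^{-1}$ or the core, so it gives a second skeleton by Theorem \ref{main}.

If $X$ is not hyperelliptic, there are three non-redundant letters which appear in the same cyclic order $x,y,z$ in $u$ and in $v$. Put $u'=u\circ(x\,y\,z)$ and $v'=v\circ(x\,y\,z)=\rho u'$; this is a switch in the spirit of \cite{Fi}. If $u=(xPyQzR)$, then $u'=(xQzPyR)$, and similarly for $v$. So $u'$ is admissible. It is not hyperelliptic, because the three letters have the cyclic order $x,z,y$ in both $u'$ and $v'$. Each other letter has the same successor in $u$ and $u'$, and also in $v$ and $v'$. By Lemma \ref{bracket}(d),
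$$\br u\br{u'}^{-1}=\br{xyz}\br{xzy}^{-1}=\br v\br{v'}^{-1}.$$
Hence $\kappa(u')=\kappa(u)$. By Lemma \ref{necessary} and Theorem \ref{main}, $u'$ gives a second skeleton.
\end{proof}

Once the letters are renamed so that $F$ is fixed, the Rauzy class of a symmetric pair consists of $2^{k-1}-1$ permutations \cite{Ra}. This is the number announced in the introduction.

Identity (\ref{sign}) is a genuine restriction, as the next corollary shows.

\begin{corollary}\label{half}
Suppose that $X_0$ is not hyperelliptic and that $\rho$ has a cycle of even length. Then exactly half of the non-hyperelliptic admissible arrangements occur.
\end{corollary}

\begin{proof}
In the notation of Section \ref{proof}, each such arrangement has its component equal to $C(u_0)$ or $C(u_1)$. So $\kappa(u)=\pm\kappa_0$, and the arrangement occurs exactly when the sign is $+$. The bijection $u\mapsto\gamma u\gamma^{-1}$ of Lemma \ref{flip} exchanges the two signs.
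\end{proof}

For an example, take the standard pair $F=abcdefg$, $L=gdcbfea$. Here $\rho=(b\,d)(a\,e\,c\,f)$, and $X_0=F$ is not hyperelliptic. Infinitely many $(F,L)$-clustering Lyndon words have the skeleton $abcdefg$. Conjugating by the cycle $(b\,d)$ gives the arrangement $adcbefg$, which is admissible and non-hyperelliptic but does not occur. By Theorem \ref{char}, this means that the words
$$a\,p_1\,d\,p_2\,c\,p_3\,b\,p_4\,e\,p_5\,f\,p_6\,g\qquad\text{and}\qquad g\,p_2\,b\,p_6\,f\,p_5\,e\,p_1\,c\,p_4\,d\,p_3\,a$$
are never conjugate, whatever the words $p_1,\ldots,p_6\in A^*$.

\end{document}
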